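\documentclass{amsproc}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\Nb}{{\mathbb N}}
\newcommand{\Qb}{{\mathbb Q}}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\Cb}{{\mathbb C}}
\newcommand{\Db}{{\mathbb D}}
\newcommand{\Fb}{{\mathbf F}}
\newcommand{\eb}{{\mathbf e}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem{definition}[thm]{Definition}
\newtheorem{proposition}[thm]{Proposition}

\title{About the values of word maps on $SU(n)$ for arbitrary $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\omega$ be a non-trivial element of the free group $\Fb$ of rank two. We find constants $q$ and $C$, independent of $n$, such that the word map $\omega\colon SU(n)\times SU(n)\to SU(n)$ attains every element at distance at least $C$, in the unnormalized trace norm, from the unitaries with at most $q$ distinct eigenvalues. For $\omega$ outside the second derived subgroup one can take $q=1$. This removes the arithmetic restriction on $n$ from a theorem of Elkasapy and Thom, at the price of a bounded neighborhood of the scalars. Such a neighborhood has to be excluded.
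\end{abstract}

\maketitle

\section{Introduction}

Let $\Fb$ be the free group with basis $\{a,b\}$ and derived series $\Fb=\Fb^{(0)}\supset\Fb^{(1)}\supset\Fb^{(2)}\supset\cdots$. Substituting matrices for the letters of a word $\omega\in\Fb$ gives the word map $\omega\colon SU(n)\times SU(n)\to SU(n)$. We call the elements of its image the \emph{values} of $\omega$. Larsen asked in 2008 whether each non-trivial word map is surjective once $n$ is large. In this article we show that, for every non-trivial word and every $n$, only matrices with a very degenerate spectrum can fail to be values.

Got\^o \cite{goto} proved that the commutator map is surjective. By a theorem of Borel \cite{borel}, the values of a non-trivial word are Zariski dense, but for fixed $n$ they may all lie in an arbitrarily small neighborhood of the identity, see Thom \cite{thom}. Elkasapy and Thom \cite{ET} extended Got\^o's argument and obtained surjectivity under two assumptions: $\omega\notin\Fb^{(2)}$, and all prime factors of $n$ are large in terms of $\omega$.

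For arbitrary non-trivial words and large $n$, Hui, Larsen and Shalev \cite{HLS} wrote every element of $SU(n)$ as a product of two values. Avni, Glazer, Keevash and Lifshitz \cite{AGKL} recently showed that the product of two independent random values is asymptotically equidistributed. Concerning single values, Schneider and Thom \cite{ST} proved that they become dense in the normalized rank metric as $n\to\infty$.

We write $\|\cdot\|_1$ for the trace norm, that is, the sum of the singular values. It is not normalized, so the diameter of $SU(n)$ is about $2n$. For $q\in\Nb$ put
$$d_q(g):=\min\{\|g-u\|_1 \mid u\in U(n) \text{ has at most $q$ distinct eigenvalues}\}.$$
Our main result needs neither of the two assumptions of \cite{ET}.

\begin{thm}\label{mainresult}
For every non-trivial $\omega\in\Fb$ there exist $q\in\Nb$ and $C>0$ such that, for all $n\in\Nb$, every $g\in SU(n)$ with $d_q(g)\ge C$ is a value of $\omega$.
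\end{thm}

The same follows for words in more letters, since free groups of finite rank embed into $\Fb$. Here are some consequences.

\begin{cor}\label{cor}
Let $\omega\in\Fb$ be non-trivial. There are $c,c'>0$ with the following properties.
\begin{enumerate}
\item If the eigenvalue distributions of $g_n\in SU(n)$ converge weakly to a measure with infinite support, then $g_n$ is a value of $\omega$ for all large $n$.
\item For large $n$, the elements of $SU(n)$ which are not values have Haar measure at most $n^{-cn^2}$.
\item Every element of $SU(n)$ is within $c'/n$ of a value in the operator norm.
\end{enumerate}
\end{cor}

For the words considered by Elkasapy and Thom we obtain $q=1$.

\begin{thm}\label{second}
For every $\omega\in\Fb\setminus\Fb^{(2)}$ there exists $C>0$ such that, for all $n\in\Nb$, every $g\in SU(n)$ with $\|g-\lambda 1_n\|_1\ge C$ for all $\lambda\in S^1$ is a value of $\omega$.
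\end{thm}

Theorem \ref{second} is optimal up to the value of $C$. Indeed, there is a word outside $\Fb^{(2)}$ which misses the open trace norm ball of radius $2/3$ about $-1_n$ whenever $n\equiv2\pmod 4$, see Proposition \ref{sharp}. Thus surjectivity for all large $n$ cannot be expected. We do not know whether one can take $q=1$ for words in $\Fb^{(2)}$.

Like \cite{goto,ET,ST}, we start by evaluating $\omega$ on monomial matrices. This produces all diagonal matrices which satisfy a bounded number of determinant conditions. To remove these conditions we insert plane rotations, which allow us to pass determinant continuously from one part of the matrix to another. The angles are found by a fixed point argument for Theorem \ref{mainresult}, and by computing a mapping degree for Theorem \ref{second}. The use of degrees to solve equations in unitary groups goes back to Gerstenhaber and Rothaus \cite{GR}, see also \cite{KT}.

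\vspace{0.2cm}

Section \ref{prel} fixes notation and collects the results we quote. Theorem \ref{mainresult} and Corollary \ref{cor} are proved at the end of Section \ref{mainsec}. In Section \ref{special} we prove Theorem \ref{second}, show that it is sharp, and state what remains open.

\section{Preliminaries and known results}\label{prel}

\subsection{The free group}

We write $[x,y]=xyx^{-1}y^{-1}$. A right $\Fb$-set $\Omega$ is the vertex set of a graph with edge set $E(\Omega)=\Omega\times\{a,b\}$, where the edge $(v,x)$ leads from $v$ to $vx$. Distances in $\Omega$ refer to this graph. The path which starts at $v$ and reads $u\in\Fb$ defines a chain $\langle v,u\rangle\in\Zb E(\Omega)$, determined by
$$\langle v,x\rangle=(v,x)\quad(x\in\{a,b\}),\qquad \langle v,uu'\rangle=\langle v,u\rangle+\langle vu,u'\rangle .$$
If $R$ is a normal subgroup of $\Fb$, then the first homology group of the graph of $\Fb/R$ is $R/[R,R]$. Therefore
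\begin{equation}\label{magnus}
u\in[R,R]\iff \langle 1,u\rangle=0 \text{ in } \Zb E(\Fb/R).
\end{equation}

\subsection{Monomial matrices}

Matrices act on row vectors, and $\eb_v$, $v\in\Omega$, is the standard basis of $\Cb^\Omega$. The following language is due to Schneider and Thom \cite{ST}.

Suppose that $\omega$ acts trivially on $\Omega$. Define a linear map $\partial\colon\Zb\Omega\to\Zb E(\Omega)$ by $\partial v=\langle v,\omega\rangle$; we use the same symbol for other coefficient rings. For $h\colon E(\Omega)\to\Rb$, let $h(v,u)$ be the value of $h$ on $\langle v,u\rangle$, and put $\delta h(v)=h(v,\omega)$. If $\Omega$ is finite, then $\delta$ is the transpose of $\partial$, and
$$\eb_v\,\rho_h(u)=e^{ih(v,u)}\eb_{vu}$$
defines a unitary representation $\rho_h$ of $\Fb$. The matrix $\rho_h(\omega)$ is diagonal with entries $e^{i\delta h(v)}$.

\subsection{Known results}\label{known}

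The set of values of $\omega$ is closed, invariant under conjugation, and unaffected by a change of basis in $\Fb$. If $\omega\notin\Fb^{(1)}$, then setting one letter equal to $1_n$ gives a non-trivial power map, so $\omega$ is surjective. If $\omega\in\Fb^{(1)}$, scalar factors cancel and we may evaluate $\omega$ on $U(n)\times U(n)$.

We use the following facts.
\begin{enumerate}
\item[(F1)] For all $d\geq 0$ and all primes $p$, the group $\Fb/\Fb^{(d)}$ is residually a finite $p$-group \cite{gruenberg}.
\item[(F2)] For every normal subgroup $R$ of $\Fb$, the group $\Fb/[R,R]$ is torsion-free \cite{higman}.
\item[(F3)] If $G$ is torsion-free and virtually polycyclic, then $\Qb G$ has no zero divisors \cite{FS}.
\item[(F4)] Let $A\cong\Zb^d$ and let $\mathcal M$ be a finitely generated $\Zb A$-module. Then $\mathcal M[1/D]$ is free over $\Zb[1/D]$ for some $D\in\Nb$ \cite[Theorem 14.4]{eisenbud}, and each non-zero element of $\mathcal M$ survives in a finite quotient module \cite{hall}.
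\item[(F5)] For $\omega=\prod_j a^{k_j}b^{\varepsilon_j}a^{-k_j}\in\Fb^{(1)}$ put $p_\omega(t)=\sum_j\varepsilon_jt^{k_j}$. If $\omega\notin\Fb^{(2)}$, then $p_\omega\ne0$ with respect to some basis of $\Fb$ \cite{ET}.
\end{enumerate}

We also note that every integer $n\ge M$ is a sum of at most $M$ positive integers which are congruent to $1$ modulo $M$ and differ pairwise by at most $M$. To see this, take the number of summands congruent to $n$ modulo $M$. We call such a sum an \emph{$M$-splitting} of $n$.

\section{The main result}\label{mainsec}

Throughout this section, $\omega\in\Fb^{(1)}$ is a non-trivial reduced word of length $\ell$. A \emph{subword} is a string of consecutive letters of $\omega$. Our first goal is to find suitable $\Fb$-sets. Note that on a quotient group $G$ of $\Fb$ we have $\partial y=y\cdot\langle1,\omega\rangle$, so $\partial$ is a map of left $G$-modules.

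\begin{definition}
A quotient $G$ of $\Fb$ is \emph{admissible} if $\omega$ is trivial in $G$ and $\partial$ is injective on $\Qb G$. It is \emph{saturated} if, in addition, for each subword $r$ which is trivial in $G$ there is $y_r\in\Qb G$ with $\langle1,r\rangle=\partial y_r$.
\end{definition}

If $G$ is saturated, $\Omega$ is a right $G$-set and $r$ is such a subword, then
\begin{equation}\label{local}
h(v,r)=\sum_{u\in G}y_r(u)\,\delta h(vu)\qquad\text{for all } v\in\Omega,\ h\colon E(\Omega)\to\Rb .
\end{equation}
So the phases of the loops inside $\omega$ are determined by nearby diagonal entries of $\rho_h(\omega)$.

If $G$ has a free abelian subgroup $A$ of finite index $m$, then $\partial$ is an $m\times 2m$ matrix over $\Zb A$. It is injective if and only if it has a non-zero $m\times m$ minor. We denote such a minor by $\Delta$.

\begin{lem}\label{adm}
For every prime $p$, some admissible quotient has a free abelian subgroup whose index is a power of $p$.
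\end{lem}

\begin{proof}
Say that normal subgroups $R_0\subset R$ of $\Fb$ \emph{agree} if they contain the same words of length at most $\ell$. In this case $\Fb/R_0\to\Fb/R$ is injective on the vertices of each path of length at most $\ell$. By \eqref{magnus}, the subgroups $[R_0,R_0]$ and $[R,R]$ then agree as well.

Let $\omega\in\Fb^{(d)}\setminus\Fb^{(d+1)}$, so $d\ge1$. By (F1) there is a normal subgroup $R\supset\Fb^{(d-1)}$ of $p$-power index which agrees with $\Fb^{(d-1)}$. Put $R_1=[R,R]$. Then $\omega\in R_1$, and $\omega\notin[R_1,R_1]$ because $[R_1,R_1]$ agrees with $\Fb^{(d+1)}$. Hence $\langle1,\omega\rangle\ne0$ for $G=\Fb/R_1$. This group contains the free abelian group $R/R_1$ with $p$-power index, and $\Qb G$ is a domain by (F2) and (F3). So $\partial$ is injective.
\end{proof}

\begin{lem}\label{sat}
For every $M\in\Nb$, some saturated quotient has a free abelian subgroup of finite index coprime to $M$.
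\end{lem}

\begin{proof}
By Lemma \ref{adm} there are admissible quotients $G$ with such a subgroup $A$. Choose one in which as few subwords as possible are trivial. Suppose that a subword $r$ is trivial in $G$, but $\langle1,r\rangle\notin\partial\,\Qb G$. Then $\langle1,r\rangle$ has infinite order in $\mathcal M=\Zb E(G)/\partial\,\Zb G$. By (F4) it is non-zero in $\mathcal M/p\mathcal M$ for almost all primes $p$. Fix such a prime with $p\nmid M$ and $\Delta\not\equiv0\pmod p$.

Again by (F4), some $A$-submodule of finite index in $\mathcal M/p\mathcal M$ avoids $\langle 1,r\rangle$. Intersecting its finitely many $G$-translates, we obtain a finite quotient $G$-module $V$ of $\mathcal M/p\mathcal M$ in which $\langle1,r\rangle\ne0$. Let $\tilde G$ be the image of the homomorphism
$$\Fb\to V\rtimes G,\qquad u\mapsto(\langle1,u\rangle,u).$$
In $\tilde G$, the word $\omega$ is trivial and $r$ is not. The kernel $U$ of $\tilde G\to G$ is a finite abelian $p$-group.

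We claim that $\tilde G$ is admissible. Otherwise $\partial$ has a non-zero kernel on ${\mathbb F}_p\tilde G$. Since $U$ is a $p$-group, this kernel contains a non-zero $U$-invariant vector. Such a vector is the pullback of a non-zero element of the kernel of $\partial$ on ${\mathbb F}_pG$. This is impossible, as $\Delta\not\equiv0\pmod p$.

The preimage $H$ of $A$ in $\tilde G$ is polycyclic, so it has a torsion-free normal subgroup $H_0$ of finite index. Let $\tilde A/H_0$ be a Hall $p'$-subgroup of the finite solvable group $H/H_0$. Then $\tilde A\cap U=1$, so $\tilde A$ embeds into $A$ and is free abelian. Its index in $\tilde G$ is $[G:A]$ times a power of $p$. This contradicts the choice of $G$.
\end{proof}

\begin{lem}\label{sets}
Let $G$ be admissible, with a free abelian subgroup $A$ of finite index $m$. There is $M\in\Nb$ such that for each large $N$ coprime to $M$ there is a right $G$-set $\Omega_N$ with the following properties.
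\begin{enumerate}
\item $\Omega_N$ is partitioned into $m$ sets of size $N$, called \emph{fibers}, which are permuted by $G$.
\item A subword which is non-trivial in $G$ has no fixed point in $\Omega_N$.
\item Every function $\Omega_N\to\Rb$ with sum zero on each fiber is of the form $\delta h$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $G$ is infinite, since otherwise $\omega\in\Fb^{(1)}$ would give $\partial\sum_{u\in G}u=0$. An element of $A$ has only finitely many conjugates in $G$. Hence the set $S$ of non-trivial elements of $A$ which are conjugate to a subword is finite. Choose an epimorphism $\varphi\colon A\to\Zb$ which has no zero on $S$ and is injective on the support of $\Delta$. Put $\Omega_N=\varphi^{-1}(N\Zb)\backslash G$ and take the fibers of the map $\Omega_N\to A\backslash G$. Then (1) holds, and (2) holds as soon as $N>|\varphi(u)|$ for all $u\in S$.

The space $\Cb\Omega_N$ is free of rank $m$ over $\Cb[t]/(t^N-1)$, and the non-zero Laurent polynomial $\varphi(\Delta)$ represents an $m\times m$ minor of $\partial$. Let $M$ be the product of the orders of the roots of unity at which $\varphi(\Delta)$ vanishes. If $N$ is coprime to $M$, then $\partial$ is injective on each eigenspace of $t$ with eigenvalue different from $1$. So every element of $\ker\partial$ is constant on fibers, and (3) follows by transposition.
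\end{proof}

By Lemma \ref{sat} there is an infinite sequence of saturated quotients with free abelian subgroups of pairwise coprime indices. Passing to a subsequence, we may assume that the set $\mathcal S$ of trivial subwords is the same for all of them. We keep the first $(26\ell)^{|\mathcal S|}+1$ terms and call this list $\mathcal G$. For $G$ in $\mathcal G$ and $r\in\mathcal S$ put $\deg_G(r)=\sum_u y_r(u)$. By the pigeonhole principle, for every $\vartheta\in\Rb$ there are two terms $G,G'$ of $\mathcal G$ with
\begin{equation}\label{pigeon}
{\rm dist}\big(\vartheta\deg_G(r)-\vartheta\deg_{G'}(r),\,2\pi\Zb\big)\le\frac1{4\ell}\qquad\text{for all } r\in\mathcal S.
\end{equation}
Fix an integer $B\ge\ell$ such that, for all groups in $\mathcal G$, each $y_r$ is supported in the ball of radius $B$ about $1$ and satisfies $\sum_u|y_r(u)|\le B$.

\vspace{0.2cm}

Next we study the effect of a plane rotation. Write $\omega=x_1^{\varepsilon_1}\cdots x_\ell^{\varepsilon_\ell}$ with $x_j\in\{a,b\}$ and $\varepsilon_j=\pm1$. Let $p_j$ be the initial segment of $\omega$ of length $j-1$ if $\varepsilon_j=1$, and of length $j$ if $\varepsilon_j=-1$. Then $\langle v,\omega\rangle=\sum_j\varepsilon_j(vp_j,x_j)$.

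Partition $J=\{j\mid x_j=b\}$ into classes $J_1,\dots,J_L$, where $j<j'$ lie in the same class if and only if $p_j^{-1}p_{j'}\in\mathcal S$. We have $\langle1,\omega\rangle\ne0$ for the groups in $\mathcal G$. After interchanging $a$ and $b$ and renumbering the classes if necessary, we may therefore assume that
\begin{equation}\label{nonzero}
\sum_{j\in J_1}\varepsilon_j\ne0 .
\end{equation}

Let $\Omega$ be a finite disjoint union of sets $\Omega_N$ for groups in $\mathcal G$. For $v\in\Omega$ and $1\le c\le L$ put $v_c=vp_j^{-1}$, where $j\in J_c$. These $L$ points are well defined, and they are distinct by Lemma \ref{sets}(2). A \emph{link} is a pair $(v,v')$ of points at distance more than $2B$. Let $X$ be the rotation by an angle $s$ in the plane spanned by $\eb_v$ and $\eb_{v'}$. Then
$$\omega(\rho_h(a),X\rho_h(b))=\Big(\prod_{j\in J}\rho_h(p_j)X^{\varepsilon_j}\rho_h(p_j)^{-1}\Big)\rho_h(\omega),$$
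where products are taken in increasing order of $j$. This matrix agrees with the diagonal matrix $\rho_h(\omega)$ outside $L$ blocks of size two. The block at $(v_c,v_c')$ is
\begin{equation}\label{block}
\begin{pmatrix}Z_c&W_c\\-\overline{W_c}&\overline{Z_c}\end{pmatrix}
\begin{pmatrix}e^{i\delta h(v_c)}&0\\0&e^{i\delta h(v_c')}\end{pmatrix},
\end{equation}
where, with $\psi_j=h(v_c,p_j)-h(v_c',p_j)$,
$$\begin{pmatrix}Z_c&W_c\\-\overline{W_c}&\overline{Z_c}\end{pmatrix}
=\prod_{j\in J_c}\exp\begin{pmatrix}0&s\varepsilon_je^{i\psi_j}\\-s\varepsilon_je^{-i\psi_j}&0\end{pmatrix}.$$
The same description applies to a product of such rotations for several links, provided that all endpoints have mutual distance more than $2B$. For $0\le\ell s\le1$, expanding the product gives
\begin{equation}\label{taylor}
|Z_c-1|\le\ell^2s^2,\qquad |W_c|\le\ell s,\qquad \Big|W_c-s\sum_{j\in J_c}\varepsilon_je^{i\psi_j}\Big|\le\ell^2s^2 .
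\end{equation}

The next lemma says how the diagonal factor in \eqref{block} has to move in order to keep the eigenvalues of the block fixed.

\begin{lem}\label{rot}
Let $0<|\beta|\le1$ and $0\le s\le|\beta|/(4\ell^2)$. Then
$$\gamma_c=|\beta|-\arccos\frac{\cos\beta}{|Z_c|}\qquad\text{and}\qquad \xi_c=-{\rm sgn}(\beta)\,\gamma_c-\arg Z_c$$
are well defined and continuous in $(h,s)$, and
$$\frac{|W_c|^2}{4|\beta|}\le\gamma_c\le\frac{5|W_c|^2}{|\beta|},\qquad|\arg Z_c|\le2\ell^2s^2,\qquad|\xi_c|\le|\beta| .$$
If $\delta h(v_c)=\alpha+\beta+\xi_c$ and $\delta h(v_c')=\alpha-\beta-\xi_c$, then \eqref{block} has the eigenvalues $e^{i(\alpha\pm\beta)}$.
\end{lem}

\begin{proof}
We have $|Z_c|^2=1-|W_c|^2$ and $|W_c|\le|\beta|/4\le\sin|\beta|$. So $|Z_c|\ge\cos\beta>1/2$, and $\gamma_c\in[0,|\beta|]$ is well defined. By definition,
$$\cos\beta\cdot\big(|Z_c|^{-1}-1\big)=\cos(|\beta|-\gamma_c)-\cos\beta=2\sin\Big(|\beta|-\frac{\gamma_c}2\Big)\sin\frac{\gamma_c}2 .$$
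The left side lies between $|W_c|^2/4$ and $|W_c|^2$, and the right side lies between $|\beta|\gamma_c/5$ and $|\beta|\gamma_c$. This gives the bounds on $\gamma_c$. The other two bounds follow from \eqref{taylor}. Finally, the block has determinant $e^{2i\alpha}$ and trace $2e^{i\alpha}|Z_c|\cos(\beta+\xi_c+\arg Z_c)=2e^{i\alpha}\cos\beta$.
\end{proof}

We come to the central step. The \emph{spread} of real numbers $\theta_1\le\dots\le\theta_\nu$ is
$$\sum_{j\le\nu/2}\lambda_j,\qquad\text{where }\lambda_j=\theta_{\nu+1-j}-\theta_j .$$
It equals the sum of the distances of the $\theta_j$ from a median.

\begin{proposition}\label{arc}
There are $\eta,C>0$, depending only on $\omega$, with the following property. Suppose that the eigenvalues of $g\in SU(n)$, counted with multiplicity, include $e^{i\theta_1},\dots,e^{i\theta_\nu}$, where $\theta_1\le\dots\le\theta_\nu\le\theta_1+\eta$. If the spread of these numbers is at least $C$, then $g$ is a value of $\omega$.
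\end{proposition}

\begin{proof}
We will have $\eta\le1$, and $C$ is chosen last. Since $n\ge\nu\ge C$, we may assume that $n$ and $\nu$ are large in terms of $\omega$.

\emph{Step 1: The set $\Omega$.} Choose $G,G'$ as in \eqref{pigeon} for $\vartheta=\theta_1$, and let $m,m'$ be the corresponding coprime indices. Write $n=mn_1+m'n_2$ with $mn_1,m'n_2\ge n/3$. Take $M$-splittings of $n_1$ and $n_2$, where $M$ works in Lemma \ref{sets} for all groups in $\mathcal G$. Let $\Omega$ be the disjoint union of the $G$-sets $\Omega_N$ for the summands $N$ of $n_1$ and of the $G'$-sets $\Omega_N$ for the summands of $n_2$.

Then $|\Omega|=n$, and each fiber has at least $n/k_0$ points, where $k_0$ depends only on $\omega$. In particular, the number $k$ of fibers is at most $k_0$. For $f\in\Rb^\Omega$, let $\Sigma f\in\Rb^k$ be the vector of its sums over the fibers. Put
$$\eta=\min\Big\{\frac1{16B\ell},\frac1{256\,\ell^3k_0}\Big\},\qquad B_1=4k_05^{2B},\qquad K=\lfloor\nu/B_1\rfloor .$$

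\emph{Step 2: Placing the eigenvalues.} A \emph{type} is a triple $(\Lambda,\Lambda',\sigma)$ consisting of two fibers and a vector $\sigma\in\{\pm1\}^L$. There are $T=k^22^L$ types, and we assign them cyclically to the numbers $1,\dots,K$.

Choose a base point in each fiber. For each of the numbers $1,\dots,K$, of type $(\Lambda,\Lambda',\sigma)$ say, choose a link $(v,v')$ with $v_1\in\Lambda$ and $v_1'\in\Lambda'$. Each of these $2K+k$ points is only required to lie in a prescribed fiber. A ball of radius $2B$ has at most $5^{2B}$ points, and $(2K+k)5^{2B}<n/k_0$. So we can choose the points one after another with mutual distances more than $2B$. Let $\Omega'$ be the union of the balls of radius $B$ about the endpoints of the links. It contains all points $v_c,v_c'$ and no base point, and $2KL\le|\Omega'|\le\nu$.

We now define $\theta\in\Rb^\Omega$ such that the numbers $e^{i\theta(u)}$ are the eigenvalues of $g$. For the link with number $l$ and for $1\le c\le L$, let $j=lL+1-c$. Place $\theta_j$ and $\theta_{\nu+1-j}$ at the points $v_c,v_c'$, in the order for which
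$$\beta_c:=\frac{\theta(v_c)-\theta(v_c')}2=\frac{\sigma_c\lambda_j}2 .$$
Thus $|\beta_1|\le|\beta_c|\le\eta/2$. Fill the rest of $\Omega'$ with unused numbers $\theta_j$, and fill $\Omega\setminus\Omega'$ with arguments of the remaining eigenvalues. Since $\det g=1$, we may change $\theta$ at the base points by multiples of $2\pi$ so that
\begin{equation}\label{start}
\sum_{u\in\Omega}\theta(u)=0\qquad\text{and}\qquad|\Sigma\theta|\le2\pi k_0 ,
\end{equation}
where $|\cdot|$ is the Euclidean norm.

The sequence $\lambda_j$ is non-increasing and bounded by $1$, and $K\ge\nu/(2B_1)$. Hence
$$\frac C{B_1}\le\sum_{j\le KL}\lambda_j\le TL\Big(1+\sum_{1\le j\le K/T}\lambda_{jTL}\Big).$$
It follows that, for every type,
\begin{equation}\label{capacity}
\sum_{\text{links of this type}}|\beta_1|\ \ge\ \frac12\Big(\frac C{B_1TL}-1\Big).
\end{equation}
We discard the links with $\beta_1=0$.

\emph{Step 3: Estimates for one link.} By Lemma \ref{sets}(3) there is a linear map $f\mapsto h_f$ on $\Rb^\Omega$ such that $\delta h_f$ arises from $f$ by subtracting each fiber sum at the base point of that fiber. Let $x\in[-\eta,\eta]^\Omega$ and $h=h_{\theta+x}$. Then $|\delta h-\theta_1|\le2\eta$ on $\Omega'$.

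Consider a link $(v,v')$ and an angle $0\le s\le|\beta_1|/(4\ell^2)$. For $j<j'$ in $J_1$ we have
$$\psi_{j'}-\psi_j=h(v,r)-h(v',r),\qquad r=p_j^{-1}p_{j'}\in\mathcal S .$$
By \eqref{local} and \eqref{pigeon}, this is within $4B\eta+1/(4\ell)\le1/(2\ell)$ of $2\pi\Zb$. With \eqref{nonzero} we get $|\sum_{j\in J_1}\varepsilon_je^{i\psi_j}|\ge1/2$, and so $|W_1|\ge s/4$ by \eqref{taylor}. Lemma \ref{rot}, applied with $\beta=\beta_c$, now gives
\begin{equation}\label{est}
\gamma_1\ge\frac1{64}\frac{s^2}{|\beta_1|},\qquad0\le\gamma_c\le5\ell^2\frac{s^2}{|\beta_1|},\qquad|\arg Z_c|\le\ell^2\eta\frac{s^2}{|\beta_1|}.
\end{equation}

\emph{Step 4: The choice of the angles.} Let $Y$ lie in the closed unit ball of $\Rb^k$, and view it as a function on $\Omega$ which is constant on fibers. Write $t^\pm=\max\{\pm t,0\}$. For each link put $D_c=\sigma_c(Y(v_c)-Y(v_c'))\in[-2,2]$ and
$$\mu=\frac{D_1^+}{64}-5\ell^2\sum_{c=1}^LD_c^--\frac1{128k_0},\qquad s=\frac{\mu^+|\beta_1|}{4\ell^2}.$$
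Note that $\mu\le1$. Compute the numbers $\xi_c$ with this angle and with $h=h_{\theta+x}$. Let $\Phi(x,Y)\in[-\eta,\eta]^\Omega$ take the value $\xi_c$ at $v_c$ and the value $-\xi_c$ at $v_c'$, for all links and all $c$, and let it vanish elsewhere. The map $\Phi$ is continuous.

By \eqref{est} and the choice of $\eta$, the contribution of one link to the scalar product $Y\cdot\Sigma\Phi(x,Y)$ is
$$\sum_c\sigma_cD_c\xi_c\le-\frac{s^2}{|\beta_1|}\Big(\frac{D_1^+}{64}-5\ell^2\sum_cD_c^--2\ell^3\eta\Big)\le-\frac{(\mu^+)^3|\beta_1|}{16\ell^4}\le0 .$$
Suppose that $|Y|=1$ and that the coordinates of $Y$ have sum zero. Then there are fibers with $Y(\Lambda)-Y(\Lambda')\ge1/k_0$. Since $\Fb$ permutes the fibers, the fibers of $v_1$ and $v_1'$ determine those of all $v_c$ and $v_c'$. So there is $\sigma$ such that all links of type $(\Lambda,\Lambda',\sigma)$ satisfy $D_1\ge1/k_0$ and $D_c\ge0$ for every $c$. These links have $\mu\ge1/(128k_0)$. By \eqref{capacity}, if $C$ is large enough in terms of $\omega$, then
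\begin{equation}\label{push}
Y\cdot\Sigma\Phi(x,Y)<-2\pi k_0\qquad\text{for all such $Y$ and all } x .
\end{equation}

\emph{Step 5: A fixed point.} Let $\Pi$ be the radial retraction of $\Rb^k$ onto its unit ball. By Brouwer's theorem, the map
$$(x,Y)\mapsto\big(\Phi(x,Y),\ \Pi(Y+\Sigma(\theta+x))\big)$$
has a fixed point $(x,Y)$. Assume that $\Sigma(\theta+x)\ne0$. Then $|Y|=1$ and $\Sigma(\theta+x)=\tau Y$ with $\tau>0$. Both $\theta$ and $x=\Phi(x,Y)$ have total sum zero, so the coordinates of $Y$ have sum zero. Now \eqref{start} and \eqref{push} give $\tau=Y\cdot\Sigma\theta+Y\cdot\Sigma\Phi(x,Y)<0$, a contradiction.

Hence $\Sigma(\theta+x)=0$, and $h=h_{\theta+x}$ satisfies $\delta h=\theta+x$ on all of $\Omega$. Let $X$ be the product of the rotations of all links, with the angles from Step 4. By Lemma \ref{rot}, the unitary matrix $\omega(\rho_h(a),X\rho_h(b))$ has the eigenvalues $e^{i\theta(u)}$, $u\in\Omega$. It is therefore conjugate to $g$.
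\end{proof}

\begin{proof}[Proof of Theorem \ref{mainresult}]
By Section \ref{known} we may assume $\omega\in\Fb^{(1)}$. Let $\eta$ and $C$ be as in Proposition \ref{arc}, and cut the circle into $q=\lceil2\pi/\eta\rceil$ half-open arcs of equal length. If $g$ is not a value, then the arguments of its eigenvalues in each arc have spread less than $C$. Replacing the arguments in each arc by their median shows that $d_q(g)<qC$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We keep the notation of the previous proof.

(1) Some open arc of length $\eta$ contains two points of the support. The spread of the eigenvalues of $g_n$ in this arc tends to infinity.

(2) If $g$ is not a value, then one of the $q$ arcs contains at least $n/q$ eigenvalues, and their spread is less than $C$. At least half of them are within $2Cq/n$ of the median. So the density $\prod_{j<j'}|z_j-z_{j'}|^2$ in Weyl's integration formula is at most $4^{n^2}(4Cq/n)^{n^2/(5q^2)}$ at $g$, for large $n$.

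(3) We may assume that $n$ is large. Some arc of length $\eta/2$ contains $\nu\ge n/(2q)$ eigenvalues. Decrease the $\lfloor\nu/2\rfloor$ smallest arguments by $C/\lfloor\nu/2\rfloor$ and increase the $\lfloor\nu/2\rfloor$ largest ones by the same amount. The determinant is unchanged, and Proposition \ref{arc} applies to the new matrix.
\end{proof}

\section{Words outside $\Fb^{(2)}$ and open problems}\label{special}

\subsection{Words outside the second derived subgroup}

To prove Theorem \ref{second} we must also use pairs of eigenvalues which are far apart. For such pairs the term $\arg Z_c$ in Lemma \ref{rot} is not negligible, and we replace the estimates by a count of solutions. The following lemma will show that this count is non-zero. The use of Markov's inequality in its proof follows Nisan and Szegedy \cite{NS}.

\begin{lem}\label{floor}
Let $L\geq 1$, $\xi\in\Rb$ and $\beta_1,\dots,\beta_K\in(0,\pi/2]$ with $\sum_j\beta_j>2\pi L^2$. For $\sigma\in\{\pm1\}^K$ put $f(\sigma)=\lfloor(\xi+\sum_j\sigma_j\beta_j)/2\pi\rfloor$. Then one can fix all signs except for $L+1$ of them, say $\sigma_{j_0},\dots,\sigma_{j_L}$, in such a way that
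$$\sum_{\sigma_{j_0},\dots,\sigma_{j_L}=\pm1}\sigma_{j_0}\cdots\sigma_{j_L}f(\sigma)\ne0 .$$
\end{lem}

\begin{proof}
If all these sums vanish, then $f$ is given by a multilinear polynomial of degree at most $L$. The same then holds for $Q(\sigma)=(\xi+\sum_j\sigma_j\beta_j)/2\pi-f(\sigma)$. The polynomial $Q$ takes values in $[0,1]$ at the vertices of the cube $[-1,1]^K$, and hence on the whole cube.

Changing the $j$-th sign of $(-1,\dots,-1)$ changes $Q$ by some $\Delta_j\in\beta_j/\pi+\Zb$, so $|\Delta_j|\ge\beta_j/\pi$. Collecting either the positive or the negative $\Delta_j$, we find a set $S$ with $|\sum_{j\in S}\Delta_j|>L^2$. Substitute $\sigma_j=2\tau-1$ for $j\in S$ and $\sigma_j=-1$ otherwise. This gives a polynomial in $\tau$ of degree at most $L$ which maps $[0,1]$ to $[0,1]$ and has derivative $\sum_{j\in S}\Delta_j$ at $0$. But Markov's inequality bounds the derivative of such a polynomial by $L^2$ in absolute value.
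\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
By Section \ref{known} we may assume that $\omega=\prod_ja^{k_j}b^{\varepsilon_j}a^{-k_j}$ lies in $\Fb^{(1)}$ and that $p_\omega\ne0$. Let $\kappa_1,\dots,\kappa_L$ be the distinct numbers among the $k_j$. Let $M$ be the product of the orders of the roots of unity at which $p_\omega$ vanishes.

Suppose that $d_1(g)>C$, where $C$ is large in terms of $\omega$. Then $n>C/2$ is large too. The set of values is closed, so we may assume that the eigenvalues of $g$ are distinct and that
\begin{equation}\label{generic}
\text{no proper non-empty set of eigenvalues of $g$ has product $1$.}
\end{equation}

\emph{Step 1: The diagonal case.} Take an $M$-splitting $n=n_0+\dots+n_k$. Then $k<M$ and $n_l\ge n/(2M)$ for all $l$. Let $\Omega$ be the disjoint union of the sets $\Omega^l=\Zb/n_l\Zb$, and let $P$ be the permutation matrix with $\eb_uP=\eb_{u+1}$. Fix base points $o_l\in\Omega^l$. Let $T'$ be the torus of diagonal unitaries with entry $1$ at all base points, and let $T''$ be the torus of diagonal unitaries with determinant $1$ on each $\Omega^l$.

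The polynomial $p_\omega$ vanishes at $1$ and at no other $n_l$-th root of unity. Therefore, as in \cite{ET}, the homomorphism
\begin{equation}\label{cover}
T'\to T'',\qquad t\mapsto\omega(P,t)
\end{equation}
induces an isomorphism of Lie algebras. So it is a covering, with $D\ge1$ sheets say. This finishes the proof if $k=0$, and we assume $k\ge1$ from now on.

\emph{Step 2: Placing the eigenvalues.} The mean distance between two different eigenvalues of $g$ is at least $C/(n-1)$. By averaging, there are $\lfloor n/2\rfloor$ disjoint pairs of eigenvalues whose distances add up to at least $C/2$. Write each pair as $e^{i(\alpha\pm\beta)}$ with $0<\beta\le\pi/2$. The numbers $\beta$ add up to at least $C/4$. Keep the $\lfloor n/(4M)\rfloor$ pairs with the largest $\beta$, and deal them in decreasing order cyclically into piles $1,\dots,k$. In each pile we have
$$\sum\beta\ \ge\ \frac C{16M^2}-\frac\pi2\ >\ 2\pi L^2 .$$

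From each pair in pile $l$, one eigenvalue $e^{i(\alpha+\sigma\beta)}$ will go to $\Omega^l$ and the other one to $\Omega^0$. Distribute the eigenvalues outside the piles so that each $\Omega^l$ receives $n_l$ eigenvalues in total. For $l\ge1$, the sum of the arguments received by $\Omega^l$ has the form $\xi_l+\sum\sigma\beta$, where the sum runs over pile $l$. We fix all but $L+1$ of its signs according to Lemma \ref{floor}. Denote the remaining pairs by $e^{i(\alpha_{lc}\pm\beta_{lc})}$, $0\le c\le L$, and absorb the fixed terms into $\xi_l$. Then
\begin{equation}\label{Nl}
N_l:=\sum_{\sigma_0,\dots,\sigma_L=\pm1}\sigma_0\cdots\sigma_L\Big\lfloor\frac{\xi_l+\sum_{c=0}^L\sigma_c\beta_{lc}}{2\pi}\Big\rfloor\ne0 .
\end{equation}

For $1\le l\le k$ choose points $v^l,v^l_0\in\Omega^l$ and $w^l,w^l_0\in\Omega^0$, and put $v^l_c=v^l-\kappa_c$ and $w^l_c=w^l-\kappa_c$ for $1\le c\le L$. Since $n$ is large, we can arrange that the points $v^l_c,w^l_c$ with $1\le l\le k$ and $0\le c\le L$ are distinct, and that neither they nor the points $v^l,w^l$ are base points. We reserve $v^l_c,w^l_c$ for the pair $e^{i(\alpha_{lc}\pm\beta_{lc})}$. The other eigenvalues are assigned bijectively to the remaining points, each within the set $\Omega^l$ which received it.

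\emph{Step 3: The equations.} Let $\Db\subset\Cb$ be the closed unit disc and $I=[-1,1]$. For $z\in\Db^k$, let $X(z)$ be the unitary which acts on the plane of $\eb_{v^l},\eb_{w^l}$ by
$$\begin{pmatrix}z_l&\sqrt{1-|z_l|^2}\\-\sqrt{1-|z_l|^2}&\overline{z_l}\end{pmatrix}\qquad(1\le l\le k)$$
and fixes the other basis vectors. Let $T_0\subset T'$ be the subtorus with entry $1$ at all $v^l$. It has dimension $n-1-2k$, and $(t,z)\mapsto tX(z)$ identifies $T_0\times(S^1)^k$ with $T'$.

For $t\in T_0$ and $z\in\Db^k$, the matrix $\omega(P,tX(z))$ is diagonal except for blocks $R_{lc}$ of size two at $(v^l_c,w^l_c)$, $1\le c\le L$. Define a continuous map
$$\Psi\colon T_0\times(\Db\times I)^k\to\mathcal E:=(S^1)^{n-1-kL}\times\Rb^{kL}$$
whose coordinates at $(t,(z_l,\tau_l)_l)$ are the following.
\begin{itemize}
\item For each block, the numbers $e^{-2i\alpha_{lc}}\det R_{lc}$ and ${\rm Re}(e^{-i\alpha_{lc}}{\rm tr}\,R_{lc})-2\cos\beta_{lc}$.
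\item For each point $u\ne o_0$ outside the blocks, the diagonal entry at $u$ divided by the number assigned to $u$. Here we assign $e^{i(\alpha_{l0}+\tau_l\beta_{l0})}$ to $v^l_0$ and $e^{i(\alpha_{l0}-\tau_l\beta_{l0})}$ to $w^l_0$.
\end{itemize}
Call a preimage of the neutral element $e\in\mathcal E$ a \emph{solution}. At a solution, $R_{lc}$ has the eigenvalues $e^{i(\alpha_{lc}\pm\beta_{lc})}$. The entry at $o_0$ is also the assigned one, since $\omega(P,tX(z))$ and $g$ both have determinant $1$. So it suffices to find a solution with $\tau_l=\pm1$ for all $l$, that is, a solution in $T_0\times(\Db\times\partial I)^k$.

\emph{Step 4: Exchanging two cycles.} No solution has $(z_l,\tau_l)\in S^1\times\partial I$ for any $l$. Indeed, if $|z_l|=1$, then $\Cb^{\Omega^l}$ is invariant under $P$ and $tX(z)$. Since $\omega\in\Fb^{(1)}$, the restriction of $\omega(P,tX(z))$ to this space has determinant $1$. If also $\tau_l=\pm1$, this contradicts \eqref{generic}. Thus $\Psi$ is a map of pairs
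$$T_0\times(\Db\times I,\,S^1\times\partial I)^k\to(\mathcal E,\mathcal E\setminus\{e\}).$$
The relative cycles $S^1\times I$ and $\Db\times\partial I$ together form the boundary of $\Db\times I$, so they are homologous up to sign. Hence $T_0\times(\Db\times\partial I)^k$ and $T_0\times(S^1\times I)^k=T'\times I^k$ have the same image, up to sign, in
$$H_{n-1}(\mathcal E,\mathcal E\setminus\{e\})\cong\Zb .$$
If this integer is non-zero, then both cycles contain a solution. We compute it on the second cycle.

\emph{Step 5: The count.} On $T'\times I^k$, the map $\Psi$ factors through the covering $T'\times I^k\to T''\times I^k$ given by \eqref{cover}. A preimage of $e$ in $T''\times I^k$ is described by two kinds of data. The first are signs $\sigma_{lc}$, $1\le c\le L$, such that the entry at $v^l_c$ is $e^{i(\alpha_{lc}+\sigma_{lc}\beta_{lc})}$. The second are numbers $\tau_l\in(-1,1)$ with
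$$\xi_l+\tau_l\beta_{l0}+\sum_{c=1}^L\sigma_{lc}\beta_{lc}\in2\pi\Zb\qquad(1\le l\le k).$$
The determinant condition on $\Omega^0$ then holds automatically. For given signs, the number of choices for $\tau_l$ is the difference between the integer parts in \eqref{Nl} for $\sigma_0=1$ and $\sigma_0=-1$.

Let $\vartheta_u$ be the argument of the diagonal entry at $u$. In angular coordinates, the circle-valued components of our map have constant differentials. At a preimage of $e$, the real component belonging to $R_{lc}$ has the differential
$$-\sigma_{lc}\sin\beta_{lc}\,\big(d\vartheta_{v^l_c}-d\vartheta_{w^l_c}\big).$$
So the Jacobian determinant is $\prod_{l,c}\sigma_{lc}$ times a constant which is the same for all preimages.

This constant is non-zero. For a tangent vector in the kernel we have $d\vartheta_{v^l_0}=-d\vartheta_{w^l_0}=\beta_{l0}\,d\tau_l$, and $d\vartheta_u=0$ at all other points $u\ne o_0$. The $d\vartheta_u$ add up to zero on each $\Omega^l$. This gives $d\tau_l=0$ for all $l$, and then $d\vartheta_{o_0}=0$.

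Adding up the signs of all preimages, we find that the integer from Step 4 is $\pm DN_1\cdots N_k$. It is non-zero by \eqref{Nl}.
\end{proof}

\subsection{The exceptional set is needed}

The word in the next proposition has $p_\omega(t)=-(t-1)^2(t+1)$, so it lies outside $\Fb^{(2)}$.

\begin{proposition}\label{sharp}
Let $\omega=[a,ba^2b^{-1}]$ and $n\equiv2\pmod4$. Then every value $g\in SU(n)$ of $\omega$ satisfies $\|g+1_n\|_1\ge2/3$.
\end{proposition}

\begin{proof}
For unitaries $U,V$ write $V=e^{iH}U$, where $H$ is Hermitian and $\|H\|_1\le\frac\pi2\|U-V\|_1$. Along the path $e^{i\tau H}U$, $0\le\tau\le1$, the eigenvalues and an orthonormal eigenbasis can be chosen analytically. The angular velocities of the eigenvalues are the diagonal entries of $H$ in this basis. So the eigenvalues sweep out a set of length at most $\|H\|_1$. An arc whose endpoints avoid this set contains equally many eigenvalues of $U$ and $V$.

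Let $g=[u,v]$ with $v$ conjugate to $u^2$, and suppose that $\epsilon=\|g+1_n\|_1<2/3$. We have $\|vuv^{-1}+u\|_1=\|uvu^{-1}+v\|_1=\epsilon$. Hence there is a set $S_u\subset S^1$ of length at most $\pi\epsilon/2$, containing the spectrum of $u$, such that each half circle with endpoints outside $S_u$ contains exactly $n/2$ eigenvalues of $u$. There is a similar set $S_v$ for $v$.

Since $6\cdot\pi\epsilon/2<2\pi$, there is $z\in S^1$ with $\pm z,\pm iz\notin S_u$ and $\pm z^2\notin S_v$. Let $m_1,\dots,m_4$ be the numbers of eigenvalues of $u$ in the four consecutive arcs between $z,iz,-z,-iz$. From $u$ we get $m_1+m_2=m_2+m_3=n/2$, and from $v$ we get $m_1+m_3=n/2$. Thus $n=4m_1$, a contradiction.
\end{proof}

Given $q$, fix $g_0\in SU(q+1)$ with distinct eigenvalues and $\|g_0-1_{q+1}\|_1<2/3$. For $n\equiv2\pmod 4$, the matrices $g=-(g_0\oplus1_{n-q-1})$ are not values of this word, and $d_q(g)$ is bounded below by a positive constant. So in Theorems \ref{mainresult} and \ref{second}, the constant $C$ cannot be replaced by a quantity which tends to zero with $n$.

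\subsection{Open problems}

By Proposition \ref{arc}, the conclusion of Theorem \ref{second} holds for all non-trivial words if the spectrum of $g$ lies in a short arc. For $\omega\in\Fb^{(2)}$, our methods do not treat spectra which consist of a few tight clusters far from each other. In the proof of Theorem \ref{second}, each determinant condition belongs to an orbit of $\Fb$, and Step 4 depends on this. The fibers in Lemma \ref{sets} are not orbits in general.

\begin{question}
Does Theorem \ref{mainresult} hold with $q=1$ for every non-trivial word?
\end{question}

The obstruction in Proposition \ref{sharp} involves both a non-trivial central element and a small prime factor of $n$. We could not decide whether other obstructions exist.

\begin{question}
Let $\omega\in\Fb$ be non-trivial. Is the word map surjective on $PU(n)$ for all large $n$? Is it surjective on $SU(n)$ whenever all prime factors of $n$ are large?
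\end{question}

\end{document}
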